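# Provable Parameter Transfer in FALQON Across Graph Sizes and Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that FALQON gains for Max-Cut transfer from a fixed donor to recipients of any size and family. Strong feedback makes FALQON generate an annealing schedule, which we determine. The gains of a single edge can be reused unchanged, and those of any other donor after rescaling the time step. The recipient then follows its own ground-state curve, whichever donor was used. One sequence of size-independent length cuts a fraction $1/2+1/(50d)$ of the edges of every graph of maximum degree $d$. Any approximation ratio below 1 is reached at depth polynomial in the size and inverse spectral gap. In contrast, standard FALQON on a bounded-degree recipient needs time linear in its size to gain any constant advantage over a random cut.

## 1 Introduction

The Feedback-based Algorithm for Quantum Optimization (FALQON) sets each circuit parameter, or *gain*, from a measurement on the preceding layers [1, 2]. It needs no classical optimizer, but its measurement loop becomes expensive on large instances. Parameter transfer avoids that cost by running the loop on a small *donor* graph and replaying the gains on a larger *recipient*.

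Fumaco et al. [3] tested this idea with donors of 8 to 12 vertices and recipients of 14 vertices. In their simulations, the recipient largely determined the outcome. They asked how far this invariance extends, whether rescaling can bridge much larger size gaps, and how spectral properties control transfer.

We address these questions analytically. Our contributions are:

1. **Form of the gains:** When the feedback constant $w$ times the number of edges $m$ is large, FALQON follows an explicit annealing schedule. Its early part is $\beta(t)\approx(wm/24t)^{1/3}$, regardless of the graph family (Theorem 1).
2. **Transfer across sizes and families:** Any donor, even a single edge, drives the recipient along the recipient's own ground-state curve. At bounded degree and strong transverse field, the error is independent of the recipient's size. Along the whole curve, it is controlled by the recipient's gap (Theorem 2).
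3. **Advantage over native feedback:** At bounded degree and $w=1$, running FALQON on the recipient takes time $\Omega(m)$ to reach a cut that transfer reaches in constant time (Theorem 3).

**Section 2** reviews earlier work and **Section 3** fixes notation. **Section 4** defines the protocols and proves two lemmas. **Section 5** contains the theorems, and **Section 6** discusses their scope.

## 2 Related Work

### 2.1 Variational and Feedback-Based Algorithms

FALQON shares the layered structure of QAOA [4] but takes its parameters from Lyapunov control. Magann et al. [2] gave numerical evidence that it stays near an instantaneous ground state, and suggested using its gains as an annealing schedule. They also noted that the usual sufficient conditions for Lyapunov convergence fail for Max-Cut. Theorem 1 proves their adiabatic picture for strong feedback and identifies the schedule. Its proof uses a state-dependent reference eigenvector, an idea that also appears in implicit Lyapunov control [5].

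### 2.2 Parameter Transfer

For QAOA, transfer is explained by concentration and shared local structure [6, 7]. The FALQON results we know are numerical. Besides [3], Peña Pérez et al. [8] predict gain curves by machine learning. Thomaz et al. [9] find that transfer outperforms native second-order FALQON on cubic graphs with up to 24 vertices, and they call for a rigorous theory. We prove a separation of this kind for the first-order algorithm.

### 2.3 Scalability and Size-Independent Guarantees

Size-independent Max-Cut guarantees are known for QAOA [4] and for short anneals [10]. Adiabatic theorems are available in norm [11] and, on lattices, uniformly in the volume [12]. These results concern schedules prescribed in advance, whereas a FALQON schedule is produced by a nonlinear feedback loop.

Our proofs borrow the ground-state expansion of Kirkwood and Thomas [13], in the contraction form of Datta and Kennedy [14]. We also use the adiabatic gauge potential [15] and an energy monotonicity argument like that of [16]. All the estimates we need are derived below.

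## 3 Preliminaries

### 3.1 FALQON formalism

Graphs are simple, with $n$ vertices, $m\ge1$ edges and no isolated vertices, so $n\le 2m$. Define

$$C=\tfrac12\sum_{ij\in E}Z_iZ_j,\qquad B=\sum_i(1-X_i),\qquad K=i[B,C]=-\sum_{ij\in E}(Y_iZ_j+Z_iY_j).$$

The state starts at $|+\rangle^{\otimes n}$ and evolves under $C+\beta(t)B$. This is the convention of [1], up to constants and conjugation by $\prod_iZ_i$.

Expectations are taken **per edge**: $\langle O\rangle=\langle\psi|O|\psi\rangle/m$. Put $x=\langle C\rangle$, $y=\langle B\rangle\ge0$ and $A=\langle K\rangle\in[-2,2]$. The expected fraction of cut edges is $\gamma=1/2-x$. For every control,

$$\dot x=\beta A,\qquad \dot y=-A. \tag{1}$$

FALQON uses $\beta=-w\langle\psi|K|\psi\rangle=-\kappa A$, where $\kappa=wm$. The constant $w>0$ is a free parameter of the law [2], and its standard value is 1. The layered algorithm is

$$\psi_k=e^{-i\beta_k\Delta tB}e^{-i\Delta tC}\psi_{k-1},\qquad \beta_k=-\kappa A_{k-1}.$$

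As in [3], expectation values are exact and the evolution is noiseless.

### 3.2 Max-Cut and the ground-state curve

Let $h_s=B+sC$, so that $s$ plays the role of an inverse gain. By the Perron–Frobenius theorem, $h_s$ has a unique normalized positive ground state $\phi_s$. It is smooth in $s$ and invariant under the global spin flip.

Write the ground energy as $m\,e(s)$ and set $\chi=-e''$. Perturbation theory gives $e(0)=e'(0)=0$, $\chi\ge0$ and $\chi(0)=1/8$. The cut fraction of $\phi_s$ is the *ground-state curve*

$$\gamma_G(s)=\tfrac12-e'(s).$$

Let $\mathrm{MC}$ be the maximum cut. A random cut shows $\mathrm{MC}\ge m/2$, and a spanning forest shows $\mathrm{MC}\ge n/2$. Concavity gives $e'(s)\le e(s)/s$. Using an optimal cut as a trial state, we obtain

$$m\gamma_G(s)\ge \mathrm{MC}-n/s\ge(1-2/s)\,\mathrm{MC}. \tag{2}$$

Given an endpoint $s_f$, let $\Delta_G$ be the minimum over $[0,s_f]$ of the gap of $h_s$ in the flip-invariant subspace. The value at $s=0$ shows that $\Delta_G\le4$.

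## 4 Methodology

### 4.1 Transfer protocols

We run $L$ layers of FALQON on a donor $D$, with $\kappa=wm_D$. As in [3], the gains are copied layer by layer to the recipient $R$. We study two protocols, each with an error parameter $\eta$.

| Protocol | Donor | Recipient time step | $\eta$ |
|---|---|---|---|
| Verbatim | a single edge | $\Delta t_R=\Delta t_D$ | $\kappa^{-1/2}$ |
| Rescaled | any graph | $\Delta t_R=\kappa^{-2/3}\Delta t_D$ | $\kappa^{-1/6}$ |

Neither protocol makes a feedback measurement on the recipient.

### 4.2 Response estimates

We measure the distance from $\phi_s$ by the excess energy per edge, $\nu=y+sx-e(s)\ge0$. The letter $c$ denotes positive constants that may change from line to line. We work on an interval $[0,s_*]$ in one of two settings:

- **Fixed:** the graph and $s_*$ are arbitrary, and $c$ may depend on both.
- **Uniform:** the maximum degree is at most $d$, $s_*=3/(5d)$, and $c$ depends only on $d$.

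In both settings $\nu\le c$.

**Lemma 1.** *There is a smooth Hermitian family $P_s$ such that, with $\Gamma=i[C,P_s]$, every $s\in[0,s_*]$ and every state satisfy*

$$1/c\le\chi\le c,\qquad|\chi'|\le c, \tag{3}$$

$$\langle i[h_s,P_s]\rangle=x-e'(s)+r\quad\text{with }|r|\le c\nu, \tag{4}$$

$$|A|+|\langle P_s\rangle|+|\langle\partial_sP_s\rangle|+|x-e'(s)|+|\langle\Gamma\rangle-\chi|\le c\sqrt\nu. \tag{5}$$

*In the uniform setting, also $e(s)\le-s^2/24$.*

*Proof.* **Step 1: norms.** Expand a flip-invariant function on $\{\pm1\}^n$ as $u=\sum_Iu_Iz_I$, where $z_I=\prod_{i\in I}z_i$ and $|I|$ is even. Write $u^i$ for $u$ with spin $i$ flipped, and put

$$D_iu=\frac{u-u^i}{2}=\sum_{I\ni i}u_Iz_I.$$

With $\rho=1.03$, define the following norms modulo constants:

$$\|u\|_k=\max_j\sum_{I\ni j}|I|^k\rho^{|I|}|u_I|,\qquad k=0,1.$$

Then $\sup|D_iu|\le\|u\|_0\le\|u\|_1/2$. The operator $\mathcal N=\sum_iD_i$ multiplies $u_I$ by $|I|$, so $\|\mathcal N^{-1}u\|_1=\|u\|_0$. Moreover,

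$$\Big\|\sum_i\prod_{l=1}^kD_iu_l\Big\|_0\le\sum_l\|u_l\|_1\prod_{l'\ne l}\|u_{l'}\|_0\le k2^{1-k}\prod_l\|u_l\|_1. \tag{6}$$

Indeed, a product $z_{I_1}\cdots z_{I_k}$ contains $z_j$ only if some $I_l$ contains $j$. Sum over that $I_l$, over $i\in I_l$, and over the other sets containing $i$.

**Step 2: the ground state.** Write $\phi\propto e^S$ and $F(a)=e^{-a}-1+a$. The eigenvalue equation is

$$\sum_i(1-e^{-2D_iS})+sC=me. \tag{7}$$

Modulo constants, it reads

$$S=\Phi(S):=\tfrac12\mathcal N^{-1}\Big(-sC+\sum_iF(2D_iS)\Big).$$

Consider the uniform setting, with complex $|s|\le2/(3d)$. We have $\|C\|_0\le\rho^2d/2$. On the ball $\|S\|_1\le1/4$, estimate (6) gives

$$\|\Phi(S)\|_1\le\frac{\rho^2}{6}+\frac{e^{1/4}-1}{4}<\frac14,\qquad\|\Phi'(S)\|\le\frac54e^{1/4}-1<0.61.$$

Thus $\Phi$ has a fixed point that is analytic in $s$. For real $s$ it yields a positive eigenvector, which must be the ground state.

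Define

$$\mathcal Lu=\phi^{-1}(h_s-me)(\phi u)=2\sum_ie^{-2D_iS}D_iu.$$

Modulo constants, $\mathcal L=2\mathcal N(1-\Phi'(S))$, so $\|\mathcal L^{-1}u\|_1\le c\|u\|_0$. Put $g=\mathcal L^{-1}\partial_sS$.

Equation (7) bounds $e$ on the complex disc. Cauchy's estimates therefore bound $\|\partial_sS\|_1$, $\|g\|_1$, $\|\partial_sg\|_1$, $\chi$ and $|\chi'|$ by $c$ on $[0,s_*]$.

In the fixed setting, $\mathcal L$ is invertible modulo constants because the ground state is simple. All these bounds, and $\|S\|_1\le c$, then follow from compactness. In both settings $1/c\le\phi^i/\phi\le c$.

**Step 3: comparison with $\nu$.** Write $\psi=f\phi$. A real symmetric matrix $W$ with $W\phi=0$ satisfies

$$\langle\psi|W|\psi\rangle=-\tfrac12\sum_{z\ne z'}W_{zz'}\phi(z)\phi(z')|f(z)-f(z')|^2. \tag{8}$$

In particular, $m\nu=\frac12\sum_{i,z}\phi\phi^i|f-f^i|^2$. We draw two consequences.

(i) Suppose the off-diagonal entries of such a $W$ are bounded by $c$ for single flips and by $c_{ij}$ for double flips, with $\sum_jc_{ij}\le c$, and vanish otherwise. Splitting each double flip into two single flips gives $|\langle W\rangle|\le c\nu$.

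(ii) For real $u$, regarding functions as diagonal operators, we have

$$m\langle i[B,u]\rangle=-2\sum_{i,z}\phi\phi^i\,D_iu\,\operatorname{Im}\big(\bar f(f^i-f)\big),$$

$$m\langle\mathcal Lu\rangle=\sum_{i,z}\phi\phi^i\,D_iu\,\big(|f|^2-|f^i|^2\big).$$

Since $\sum_{i,z}\phi\phi^i|f|^2\le cn$, Cauchy–Schwarz bounds both by $cm\|u\|_0\sqrt\nu$. Every real flip-invariant $V$ equals $\langle\phi|V|\phi\rangle+\mathcal Lu$ with $\|u\|_1\le c\|V\|_0$. Hence $\langle V\rangle$ is within $c\|V\|_0\sqrt\nu$ of its ground-state value.

**Step 4: the operator $P_s$.** Set $P_s=i[B,g]=i[h_s,g]$. Then $P_s\phi=i\phi\,\mathcal Lg=i\partial_s\phi$. Differentiating the eigenvalue equation shows that the real symmetric matrix

$$W=i[h_s,P_s]-(C-me')$$

annihilates $\phi$. Its off-diagonal entries are $-4sD_iC\,D_ig$ for single flips and $-8D_iD_jg$ for double flips. Since $\sum_j\sup|D_iD_jg|\le\|g\|_1$, (i) proves (4).

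The first four terms of (5) are bounded by (ii). For the last term, note that $\Gamma$ has only the single-flip entries $-4D_iC\,D_ig$. The function

$$V=\Gamma\phi/\phi=-4\sum_iD_iC\,D_ig\,e^{-2D_iS}$$

has $\|V\|_0\le c$ by (6). Apply (i) to $\Gamma-V$ and (ii) to $V$. This completes (5), because

$$\langle\phi|V|\phi\rangle=\langle\phi|\Gamma|\phi\rangle=-2\langle\phi|C|\partial_s\phi\rangle=m\chi.$$

**Step 5: the lower bound on $\chi$.** Let $\mu_k$ be the $k$th moment of $h_s-me$ in the vector $(C-me')\phi$. Then $m\chi=2\mu_{-1}\ge2\mu_1^2/\mu_3$. By (8) and (6),

$$\mu_1=2\sum_{i,z}\phi\phi^i(D_iC)^2,\qquad\mu_3=2\sum_{i,z}\phi\phi^i(D_i\mathcal LC)^2\le cn.$$

Flipping a neighbor of $i$ changes $D_iC$ by $\pm1$. So $|D_iC|\ge1/2$ at one of the two configurations, and their weights are comparable. Hence $\mu_1\ge n/c$. Since $m\le cn$, this completes (3).

**Step 6: the energy bound.** In the uniform setting, let $Q=2\sum_I|I||S_I|$. The Fourier $\ell^1$ norms of the functions $2D_iS$ sum to $Q$, and each is at most $1/4$. Since $e^a-1-a\le a/7$ on $[0,1/4]$, the function $\sum_iF(2D_iS)$ has $\ell^1$ norm at most $Q/7$.

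The fixed-point equation gives $Q\le sm/2+Q/7$, so $Q/7\le sm/12$. Its edge coefficients then give $4\sum_{ij\in E}|S_{ij}|\ge5sm/12$.

Now average (7) uniformly over $z$. As $D_iS$ is odd in $z_i$,

$$me=\sum_i\mathbb E\,[1-\cosh(2D_iS)]\le-4\sum_{ij\in E}S_{ij}^2\le-4m\Big(\frac{5s}{48}\Big)^2\le-\frac{ms^2}{24}.\qquad\square$$

### 4.3 Approximate annealing schedules

Given a control $\beta(t)$ and a reference path $s=\sigma(t)$, put

$$v=1-\sigma\beta,\qquad\xi=x-e'(\sigma),\qquad p=\langle P_\sigma\rangle.$$

Since $C+\beta B=\beta h_\sigma+vC$, equations (1) and (4) give

$$\dot\nu=-vA+\dot\sigma\xi,\qquad\dot p=\beta(\xi+r)+v\langle\Gamma\rangle+\dot\sigma\langle\partial_sP\rangle. \tag{9}$$

**Definition.** A control on $[0,t_f]$ is an *$\eta$-anneal to $s_f$* if there is a continuous, piecewise smooth, nondecreasing $\sigma\ge0$ with $\sigma(t_f)=s_f$ such that, for $a=\sigma\dot\sigma$,

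$$\sigma(0)+\int_0^{t_f}(1+\dot\sigma)|v|\,dt+\sup a+\operatorname{Var}(a)\le\eta.$$

Here $\operatorname{Var}$ is total variation. The definition mentions no graph, which is what allows transfer.

**Lemma 2.** *Apply an $\eta$-anneal with $\eta\le1$ to a graph $R$ with $m$ edges.*

*(a) If $R$ has maximum degree at most $d$, then $|\gamma(t)-\gamma_R(\sigma(t))|\le c_d\eta$ while $\sigma(t)\le1/(2d)$. Once $\sigma(t)\ge1/(2d)$, we have $\gamma(t)\ge1/2+1/(48d)-c_d\eta$.*

*(b) For every $R$ and $t$, $|\gamma(t)-\gamma_R(\sigma(t))|\le c\eta m^2/\Delta_R^3$, where $c$ depends only on $s_f$.*

*(c) Suppose the control is constant on steps of length $\Delta t$, and $t_f\Delta t\,(1+\sup|\beta|)^2\le\eta^2$. Then (a) and (b) also hold for the layered circuit.*

*Proof.* (a) We may assume $\eta\le1/(2d)$. While $\sigma\le1/(2d)$, use (9) and $a\beta=\dot\sigma(1-v)$ to get

$$d(\nu-ap)=\big[-vA+\dot\sigma v(\xi+r)-\dot\sigma r-av\langle\Gamma\rangle-a\dot\sigma\langle\partial_sP\rangle\big]dt-p\,da.$$

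Let $M(t)=\sup_{[0,t]}\sqrt\nu$. Initially $\nu=-e(\sigma(0))\le c\eta^2$. Integrating and applying Lemma 1 gives

$$M(t)^2\le c\eta^2+c\eta M(t)+c\int_0^tM^2\,d\sigma.$$

Young's and Grönwall's inequalities give $M\le c\eta$, and (5) proves the first claim.

For the second claim, put $U=x+y/\sigma\ge x$. At $\sigma=1/(2d)$ we have $U=(e+\nu)/\sigma\le-1/(48d)+c\eta^2$. Afterwards,

$$\dot U=-vA/\sigma-\dot\sigma y/\sigma^2\le4d|v|,$$

so $U$ increases by at most $4d\eta$.

(b) We use the usual first-order adiabatic correction [11]. Write $\Delta=\Delta_R$, and let $\mathcal R$ be the reduced resolvent of $h_s-me$ in the flip-invariant subspace. Then $\phi'=-\mathcal RC\phi$ and $\|\mathcal R'\|\le2m/\Delta^2$. With $\zeta=\mathcal R\phi'$, it follows that

$$\|\phi'\|\le m/\Delta,\qquad\|\zeta\|\le m/\Delta^2,\qquad\|\zeta'\|\le cm^2/\Delta^3.$$

After removing a phase, the Hamiltonian is $H=\beta(h_\sigma-me)+vC$. The vector $\hat\psi=\phi_\sigma+ia\zeta_\sigma$ satisfies

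$$(i\partial_t-H)\hat\psi=iv\dot\sigma\phi'-\dot a\zeta-a\dot\sigma\zeta'-vC\hat\psi,$$

where $\dot a$ includes the jumps of $a$. Also $\|\phi_{\sigma(0)}-\phi_0\|\le\eta m/\Delta$. Duhamel's formula gives $\|\psi-\phi_\sigma\|\le c\eta m^2/\Delta^3$. The claim follows from $\|C\|\le m/2$.

(c) Regard each layer as continuous evolution for time $\Delta t$, followed by a correction. The correction moves the state by at most $m|\beta|\Delta t^2$. These errors sum to at most $m\eta^2$, so (b) persists.

For (a), we first check that the double commutators of $B$, $C$ and $P_s$ with $B$ and $C$ have norm at most $c_dm$. For $B$ and $C$ this follows from bounded degree. For $P_s=\sum_Ig_I\,i[B,z_I]$, the norm is at most $c_d\sum_I|I|^3|g_I|\le c_dn$, because of the weight $\rho^{|I|}$.

The two evolutions agree to first order in $\Delta t$. Each correction therefore changes $x$, $y$ and $p$ by at most $c_d(1+|\beta|)^2\Delta t^2$. In total this adds $c_d\eta^2$ to the inequalities for $M^2$ and $U$. $\square$

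## 5 Results and Discussion

We present three findings: the schedule produced on the donor, its effect on the recipient, and the cost of native feedback.

### Strong feedback produces an annealing schedule.

For a graph $G$, define $\theta(s)=\int_0^s\lambda^2\chi(\lambda)\,d\lambda$. By (3), $\theta(s)$ is comparable to $s^3$.

**Theorem 1.** *Work in either setting of Section 4.2. Fix $0<s_f<s_*$, on which constants may also depend, and put $\sigma(t)=\theta^{-1}(t/\kappa)$. If $\kappa\ge c$, continuous-time FALQON satisfies*

$$|\gamma(t)-\gamma_G(\sigma(t))|\le\frac{c\,\sigma(t)}{\sqrt t},\qquad\int_0^t|1-\sigma\beta|\,dt'\le c\sqrt t$$

*for $1\le t\le\kappa\theta(s_f)$.*

*Proof.* Under feedback, (1) becomes $\dot x=-\beta^2/\kappa$ and $\dot y=\beta/\kappa$. Cauchy–Schwarz gives

$$\int_0^t|\beta|\le\sqrt{\kappa t|x(t)|},\qquad y(t)\le\sqrt{t|x(t)|/\kappa}. \tag{10}$$

**Step 1: the initial transient.** Let $\varepsilon=\kappa^{-1/2}$, and let $t_0\le\infty$ be the first time at which $x=e'(\varepsilon)$. Until then $|x|\le c\varepsilon$.

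Suppose $t_0\ge k\varepsilon$. On $[0,k\varepsilon]$, (10) gives $\int|\beta|\le c\sqrt k$ and $y\le c\sqrt k\,\varepsilon^2$. Use (9) with the constant reference path $0$. Then $\nu=y$, $p(0)=0$ and $\dot p=\beta(x+r)+\langle\Gamma\rangle$. Integration and Lemma 1 yield

$$ck^{1/4}\varepsilon\ge k\varepsilon\big(c^{-1}-ck^{1/4}\varepsilon\big)-c\sqrt k\big(\varepsilon+\sqrt k\,\varepsilon^2\big).$$

This fails when $k$ is a large constant and $\varepsilon$ is small. Hence $t_0\le c\varepsilon$ and $y(t_0)\le c\varepsilon^2$.

**Step 2: a corrected Lyapunov function.** For $t\ge t_0$, define a reference path $s(t)$ by $e'(s(t))=x(t)$, for as long as $s<s_*$. Then $\xi=0$, $s\ge\varepsilon$ and $\nu(t_0)\le c\varepsilon^2$. With $u=s\beta$ and $v=1-u$, we have

$$\dot s=\frac{u^2}{\kappa\chi s^2},\qquad\dot\nu=\frac{v-v^2}{\kappa s}.$$

Put $b=1/(\kappa s\chi)$. Subtracting $bp$ from $\nu$ cancels the term $v/(\kappa s)$:

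$$\frac d{dt}(\nu-bp)=-\frac{v^2}{\kappa s}-bv(\langle\Gamma\rangle-\chi)-b\beta r-\dot bp-b\dot s\langle\partial_sP\rangle.$$

By Lemma 1, the last two terms are at most $c\dot s\sqrt\nu/(\kappa s^2)$ in absolute value. The second and third terms together are at most

$$\frac{v^2}{4\kappa s}+\frac{c\nu(1+|u|)}{\kappa s^2}\le\frac{v^2}{4\kappa s}+c\nu\dot s+\frac{c\nu v^2}{\kappa s^2}.$$

Here we used $1+|u|\le4(u^2+v^2)$, which holds because $u+v=1$.

As long as $\nu\le\varepsilon^{3/2}$, we have $c\nu/s\le1/4$ for large $\kappa$. Therefore

$$\frac d{dt}(\nu-bp)+\frac{v^2}{2\kappa s}\le c\dot s\Big(\nu+\frac{\sqrt\nu}{\kappa s^2}\Big).$$

Now $b\le c\varepsilon$ and $\int_\varepsilon^\infty ds/(\kappa s^2)=\varepsilon$. With $M(t)=\sup_{[t_0,t]}\sqrt\nu$, integration gives

$$\nu(t)+\int_{t_0}^t\frac{v^2}{2\kappa s}\,dt'\le c\varepsilon^2+c\varepsilon M(t)+c\int_{t_0}^tM^2\dot s\,dt'.$$

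Grönwall's inequality gives $M\le c\varepsilon$. Thus $\nu$ never reaches $\varepsilon^{3/2}$, and $\int_{t_0}^tv^2\le c$.

**Step 3: the time law.** We have $\kappa\frac d{dt}\theta(s)=(1-v)^2$. Consequently,

$$|\kappa\theta(s(t))-t|\le c(1+\sqrt t).$$

For large $\kappa$, this keeps $s$ below $s_*$ until time $\kappa\theta(s_f)$. Since $|\theta(s)-\theta(\sigma)|\ge\sigma^2|s-\sigma|/c$, it also gives $|s/\sigma-1|\le c/\sqrt t$ for $t\ge1$. The first claim follows from $x=e'(s)$.

In particular $|x|\le c\sigma$, so (10) yields

$$\sigma(t)\int_0^t|\beta|\le ct\qquad(t\ge1). \tag{11}$$

After a sufficiently large constant time, $\sigma/s\le2$, and so $|1-\sigma\beta|\le c/\sqrt t+2|v|$. This integrates to at most $c\sqrt t$. By (11), the earlier times contribute at most a constant. $\square$

Because $\chi(0)=1/8$ for every graph, $\theta(s)=s^3/24+O(s^4)$. For $1\ll t\ll\kappa$, the gain therefore follows $(\kappa/24t)^{1/3}$ with small time-averaged relative error. Together with (2), the theorem also shows that FALQON reaches any ratio below 1 on any fixed graph when $w$ is large enough.

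### Any donor suffices, and the recipient determines the outcome.

**Theorem 2.** *Fix $s_f>0$, a protocol from Section 4.1 and its donor, and let $\kappa$ be sufficiently large. There are a donor running time $t_D$ and a depth $L_0$ with the following property. For every $L\ge L_0$, with $\Delta t_D=t_D/L$, there are numbers $\sigma_1\le\dots\le\sigma_L=s_f$ such that, on every recipient $R$, the cut fraction $\gamma_k$ after $k$ layers satisfies the following.*

*(a) If $R$ has maximum degree at most $d$, then, whatever its size,*

$$|\gamma_k-\gamma_R(\sigma_k)|\le c_d\eta\quad\text{if }\sigma_k\le\frac1{2d},\qquad\gamma_k\ge\frac12+\frac1{48d}-c_d\eta\quad\text{if }\sigma_k\ge\frac1{2d}.$$

*(b) For every $R$ and $k$, $|\gamma_k-\gamma_R(\sigma_k)|\le c\eta m_R^2/\Delta_R^3$. The final approximation ratio is at least*

$$1-\frac2{s_f}-\frac{c\,\eta\,m_R^2}{\Delta_R^3}.$$

*The constants depend only on the donor, on $s_f$ and, in (a), on $d$. In the verbatim protocol, $t_D\le c\kappa$ and $L_0\le c\kappa^6$.*

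*Proof.* By Lemma 2, inequality (2) and $\mathrm{MC}\ge m_R/2$, it suffices to show that the transferred gains form a $c\eta$-anneal satisfying the step condition of Lemma 2(c).

**Rescaled protocol.** Apply Theorem 1 to the donor with any $s_*>s_f$, and take $t_D=\kappa\theta(s_f)$. Put $T=\kappa^{1/3}=\eta^{-2}$, so that recipient time $t$ corresponds to donor time $\kappa t/T$. Use the reference path

$$\tilde\sigma(t)=\max\{\eta,\ \theta^{-1}(t/T)\}.$$

Where $\tilde\sigma>\eta$, its derivative is $1/(T\chi\tilde\sigma^2)\le c$, and $a=1/(T\chi\tilde\sigma)$. By (3), $\sup a+\operatorname{Var}(a)\le c/(T\eta)=c\eta$.

The flat part of the path ends at a donor time $t_*$ comparable to $\sqrt\kappa$. By (11) and Theorem 1, the integral of $|1-\tilde\sigma\beta|$ in donor time is at most $ct_*+c\sqrt{t_D}\le c\sqrt\kappa$. In recipient time it is at most $c\kappa^{-2/3}\sqrt\kappa=c\eta$. The continuous gain is therefore a $c\eta$-anneal.

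Layered FALQON is a consistent one-step scheme for a smooth differential equation on the donor's unit sphere. Its gains converge uniformly on $[0,t_D]$ as $L\to\infty$. Both requirements thus hold beyond some $L_0$ that does not depend on the recipient.

**Verbatim protocol, continuous time.** Here $\kappa=w=\eta^{-2}$. On the span of $|{+}{+}\rangle$ and $|{-}{-}\rangle$, we have $B=2(1-\tau_z)$ and $C=\tau_x/2$, where $\tau$ denotes Pauli matrices. Write the Bloch vector as $(-\alpha,-Y,Z)$ and put $q=8w\alpha Y$. Then $\beta=2wY$, and

$$\dot\alpha=8wY^2,\qquad\dot Y=Z-q,\qquad\dot Z=-Y,$$

starting from $\alpha=Y=0$ and $Z=1$.

Set $\sigma=4\alpha/Z$, and follow the solution while $Z>0$ and $\sigma\le s_f$. For $t>0$ we have $Y>0$, because $\dot Y>0$ wherever $Y=0$. So $\alpha$, $1/Z$ and $\sigma$ increase.

From $\dot Y\le1$ we get $\alpha\ge8wY^3/3$. Hence

$$\dot q=64w^2Y^3+8w\alpha(Z-q)\le8w\alpha(4-q).$$

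It follows that $64w^2Y^4/3\le q\le4$, so $Y\le\eta$. At a critical point of $Y$ we have $\ddot Y=-Y-64w^2Y^3<0$. Thus $Y$ is unimodal, and $\int|\dot Y|\le2\eta$.

Normalization gives $Z^2=(1-Y^2)/(1+\sigma^2/16)\ge1/c$. Then $\dot Y\ge1/c-8wY$, which implies $\dot\alpha\ge1/(cw)$ for $t\ge1$. As $\alpha\le1$, the path $\sigma$ reaches $s_f$ at some time $t_D\le cw$.

Direct calculation gives

$$v=\frac{\dot Y}Z,\qquad\dot\sigma=\frac{32wY^2}Z+\frac{4\alpha Y}{Z^2}\le c,\qquad a=\frac{16qY}{Z^2}+\frac{16\alpha^2Y}{Z^3}.$$

Now $qY\le4\eta$, and $\frac d{dt}(qY)=64w^2Y^4+2q\dot Y\ge-8|\dot Y|$. Hence $\operatorname{Var}(qY)\le c\eta$. The factors $\alpha$ and $1/Z$ are bounded and monotone, so $\sup a+\operatorname{Var}(a)\le c\eta$. Since $\sigma(0)=0$ and $\int|v|\le c\eta$, the gain is a $c\eta$-anneal.

**Verbatim protocol, layers.** Use $(\alpha,Y)$ as coordinates. A solution $(\delta_1,\delta_2)$ of the linearized equation satisfies

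$$\frac12\frac d{dt}(\delta_1^2+2\delta_2^2)=-\frac{2\alpha}Z\delta_1\delta_2-2\Big(\frac YZ+8w\alpha\Big)\delta_2^2\le\frac cw\delta_1^2.$$

Within distance $w^{-2}$ of the trajectory, the coefficients change by at most $c/w$. In that tube the flow therefore expands distances at rate at most $c/w$, which gives a bounded factor over $[0,t_D]$.

In the tube we also have $|\beta|\le c\sqrt w$ and $|\dot\beta|\le cw$. One layer thus differs from the flow by at most $cw\Delta t^2$. For $\Delta t\le w^{-5}$, induction bounds the accumulated error by $cw^2\Delta t\le cw^{-3}$, so the iterates stay in the tube.

The layered gains then differ from $\beta(t)$ by at most $cw^{-2}$, which adds only $c/w$ to $\int|v|$. Finally, $t_D\Delta t(1+\sup|\beta|)^2\le cw^{-3}\le\eta^2$. We may take $L_0=\lceil t_Dw^5\rceil$. $\square$

The theorem has three consequences.

- **Unlimited size gap.** For every $d$ and every donor, take $s_f\ge1/(2d)$ and $w$ large. One finite gain sequence then achieves $\gamma\ge1/2+1/(50d)$ on all graphs of maximum degree at most $d$. The order $1/d$ is optimal, since no cut of $K_{d+1}$ exceeds the fraction $1/2+1/(2d)$.
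- **Near-optimal cuts from two vertices.** Take $s_f=4/\epsilon$ and $w=c_\epsilon m_R^4/\Delta_R^6$. The unchanged gains and time step of a single edge give ratio at least $1-\epsilon$ on $R$. For fixed $\epsilon$, the depth is polynomial in $m_R$ and $1/\Delta_R$. No structural similarity is required, so this includes the sparse cross-family recipients that were hardest in [3].
- **Donor independence.** The limiting value $\gamma_R(s_f)$ depends only on the recipient and the endpoint. This is a precise form of the main observation of [3].

For donors of degree at most $d$ and $s_f=1/(2d)$, the uniform setting of Theorem 1 makes the constants independent of the donor. The first consequence then also holds with the standard $w=1$, once $m_D$ exceeds a threshold depending only on $d$.

### Transfer is faster than native feedback.

**Theorem 3.** *Run FALQON on a graph with $m$ edges and maximum degree at most $d$, and suppose it reaches $\gamma=1/2+\delta$ with $\delta>0$. In continuous time,*

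$$t\ge\frac{4\delta^3wm}{d^2}.$$

*With layers of step $\Delta t\le1/(16wm)$,*

$$L\ge\frac{8\delta^3w^2m^2}{d^2}.$$

*Proof.* Let $q_i=\langle\psi|(1-X_i)|\psi\rangle/2$, and let $\Pi$ project the endpoints of an edge $ij$ onto $|{+}{+}\rangle$. Since $\Pi Z_iZ_j\Pi=0$,

$$|\langle\psi|Z_iZ_j|\psi\rangle|\le2\|(1-\Pi)\psi\|\le2\sqrt{q_i+q_j}.$$

Summing over edges and applying Cauchy–Schwarz gives $x^2\le dy/2$ in every state. With (10), this yields $2\delta^2/d\le\sqrt{t\delta/\kappa}$, which is the first bound.

For layers, use $\|[B,K]\|\le8m$ and $\|[C,K]\|\le2dm$. Taylor's theorem and $\kappa\Delta t\le1/16$ give

$$y_{k+1}-y_k\le\Delta t|A_k|+d\Delta t^2,$$

$$x_{k+1}-x_k\le-\kappa\Delta tA_k^2+2d\kappa\Delta t^2|A_k|+4\kappa^2\Delta t^2A_k^2\le-\tfrac12\kappa\Delta tA_k^2+4d^2\kappa\Delta t^3.$$

Put $t=L\Delta t$ and $\tau=t/\kappa$. Summing the second line gives $\sum_k\Delta tA_k^2\le2\delta/\kappa+8d^2\Delta t^2t$. Summing the first line then gives

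$$2\delta^2/d\le y_L\le\sqrt{2\delta\tau}+d\tau/4.$$

One of the two terms on the right is at least $\delta^2/d$. In either case $\tau\ge\delta^3/(2d^2)$, and $L\ge16\kappa^2\tau$ finishes the proof. $\square$

For $w=1$ and $n\ge32$, the step restriction covers every step certified by the monotonicity criterion of [2]. That criterion implies $\Delta t<\|K\|/(4n\,\mathrm{MC}^2)\le2/(nm)$.

At fixed $d$, standard FALQON therefore needs time $\Omega(m)$, and $\Omega(m^2)$ such layers, to reach $1/2+1/(50d)$. Transfer reaches that value with time and depth independent of $m$. Theorem 1 shows that setting $w$ to a large constant divided by $m$ also removes the slowdown in continuous time, although the recipient must then still be measured.

## 6 Conclusion

Under strong feedback, FALQON generates an annealing schedule, and the usefulness of such a schedule does not depend on the graph that produced it. This extends the numerical transfer from 8 to 14 vertices in [3] to a proved transfer from 2 vertices to arbitrarily many. It also supplies a rescaling valid for every donor, a spectral error bound, and a separation from native feedback.

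The results have limits. Theorems 1 and 2 require large $wm_D$, and their constants are not optimized, so they do not predict the numerical values in [3]. On cubic graphs, the size-independent guarantee is weaker than that of tuned QAOA [4]. The gap $\Delta_R$ may be exponentially small, so Theorem 2(b) does not give an efficient general algorithm for Max-Cut.

It remains open whether every donor works without rescaling the time step, and whether the depth lower bound holds for large steps. Extending the analysis to noisy feedback is another natural direction.
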